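# Confluence of singular points and Stokes data of $q$-difference equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold and Ramis conjectured that the Stokes data of an irregular differential equation are limits of monodromy data of the Fuchsian equations that degenerate to it. We solve the corresponding problem for linear $q$-difference equations, with $|q|>1$ fixed. In a generic unfolding of an operator with at least two slopes, the Frobenius basis never converges. However, a flag spanned by Frobenius solutions converges to the slope filtration, and this limit determines the analytic class. The slopes are arbitrary. For unfoldings of a Birkhoff–Guenther system that preserve its elementary divisors, the basis itself converges to the sums of Ramis, Sauloy and Zhang. The direction of summation is then the position of the merging singular points on $\mathbb C^*/q^{\mathbb Z}$.

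## Introduction

An irregular singularity of a linear differential equation can be produced by merging Fuchsian ones. Garnier [Ga] used this process to define invariants of irregular equations. Arnold and Ramis conjectured that the Stokes matrices can be recovered from the monodromy of the nearby Fuchsian equations (see [Ra], [Gl1]). Glutsyuk [Gl1] proved this for non-resonant singularities: in a generic unfolding, suitably normalized eigenbases of the monodromy converge to the canonical sectorial solutions. For extensions, see [Gl2], [HLR].

Both sides of this statement have $q$-analogues. Fuchsian $q$-difference equations are classified by their Frobenius solutions and Birkhoff's connection matrix [Bi], [S1]. Irregular ones have a slope filtration [MZ], [S2] and, when the slopes are integers, canonical sums and Stokes matrices [S3], [RSZ]. To our knowledge, no general theorem obtains the second kind of data from the first.

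The closest earlier works concern particular equations. For basic hypergeometric equations, the Stokes data are computed from explicit connection formulas and their degenerations [Zh], [Ad], [LMX]. Mano [Ma] lets two singular points of the Jimbo–Sakai system tend to the origin, and Ohyama, Ramis and Sauloy [ORS] build on his analysis, but the limit systems there are Fuchsian. The limit $q\to1$ of [S1] is also called confluence. It is a different problem, and in this paper $q$ never moves.

$$\ast\ast\ast$$

The simplest example is the $q$-Euler equation and its unfolding,
$$xf(qx)-f(x)=1,\qquad (x-t)f_t(qx)-f_t(x)=1.$$
Their power series solutions are
$$-\sum_{n\ge0}q^{n(n-1)/2}x^n,\qquad f_t(x)=-\sum_{n\ge0}\frac{q^{n(n-1)/2}\,x^n}{(1+t)(1+qt)\cdots(1+q^nt)}.$$
The first series diverges. The second defines a meromorphic function with poles among $qt,q^2t,\dots$. Theorem 2.3 shows that if $t\to0$ along a spiral $cq^{\mathbb Z}\ne-q^{\mathbb Z}$, then $f_t$ tends to the sum of the first series that has its poles on that spiral.

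This example suggests that Glutsyuk's theorem carries over unchanged. It does not. Write $\sigma f(x)=f(qx)$ and consider
$$L_t=\sigma^n+a_1(x,t)\sigma^{n-1}+\dots+a_n(x,t),$$
where the $a_i$ are holomorphic and vanish at $(0,0)$. Assume only that $a_n(x,0)\not\equiv0$ and $\partial_ta_n(0,0)\neq0$. For small $t\ne0$ the operator is Fuchsian at $0$, with $n$ Frobenius solutions. Suppose that $L_0$ has at least two slopes. Theorem 2.1 says two things.

* As $t\to0$, all the Frobenius solutions fall into the first step of the slope filtration of $L_0$. No normalization makes them converge to a basis.
* They can be numbered, by an explicit rule, so that the flag they span converges to the whole slope filtration.

Up to a rank one twist, every irregular system is equivalent to such an $L_0$. The limit flag, together with the vector bundle in which it lies, is a complete analytic invariant (Corollary 6.1). So the $q$-analogue of the Arnold–Ramis conjecture holds for all slopes, with no non-resonance assumption, provided that flags replace bases.

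Theorem 2.3 describes a class of unfoldings for which the basis does converge. It applies to every system with integer slopes, once the system is in Birkhoff–Guenther form, and so to every system after a ramification. All the sums, and hence all the Stokes matrices, are obtained in this way. We do not characterize all the unfoldings with a convergent basis, but Example 6.3 shows that our hypothesis cannot be dropped.

$$\ast\ast\ast$$

In §1 we recall the local theory, and in §2 we state the two theorems. In §3 we estimate long products of companion matrices, using invariant cones as in the Poincaré–Perron theory. Theorem 2.1 is proved in §4 and Theorem 2.3 in §5. In §6 we translate them in terms of connection matrices.

## 1. Local study of linear $q$-difference equations

Fix $q\in\mathbb C$ with $|q|>1$, and let $E=\mathbb C^*/q^{\mathbb Z}$. A *spiral* is a set $cq^{\mathbb Z}$. We write $\mathbb C\{x\}$ for the ring of convergent power series and $\mathbb C(\{x\})$ for its fraction field. Vectors and their exterior products carry the Euclidean norm, and matrices carry the operator norm. Two systems $\sigma Y=AY$ and $\sigma Y=A'Y$ are *equivalent* if $AF=\sigma(F)A'$ for some $F\in\mathrm{GL}_n(\mathbb C(\{x\}))$.

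### 1.1. Fuchsian systems

Let $A\in\mathrm{GL}_n(\mathbb C\{x\})$. A *Frobenius gauge* is a matrix $\Psi\in\mathrm{GL}_n(\mathbb C\{x\})$ such that $A\Psi=\sigma(\Psi)J$ with $J$ constant. By this equation, $\Psi$ is holomorphic on every disc centred at $0$ on which $A$ is.

A constant invertible matrix is *non-resonant* if no quotient of two of its eigenvalues lies in $q^{\mathbb Z\setminus\{0\}}$. If $A(0)$ is non-resonant, a Frobenius gauge exists and is unique up to a constant right factor. The one with $\Psi(0)=I$ depends holomorphically on parameters [S1].

When $J$ is diagonal, each column $u$ of $\Psi$ satisfies $Au=\lambda\,\sigma u$ for an eigenvalue $\lambda$ of $A(0)$. If $\sigma\chi=\lambda\chi$, then $\chi u$ solves the system. We only use the line spanned by $u$, so we call $u$ itself a *Frobenius solution*.

### 1.2. The slope filtration

Let $L=\sigma^n+a_1\sigma^{n-1}+\dots+a_n$, with $a_i\in\mathbb C(\{x\})$ and $a_n\ne0$. Its companion matrix $A$ has first row $(-a_1,\dots,-a_n)$ and ones below the diagonal. It acts on $Y={}^t(\sigma^{n-1}y,\dots,\sigma y,y)$.

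Let $v_i$ be the order of $a_i$ at $0$, with $v_0=0$. Let $h$ be the largest convex function on $[0,n]$ with $h(i)\le v_i$ for all $i$. The *slopes* are the numbers $\nu_i=h(i)-h(i-1)$, so $\nu_1\le\dots\le\nu_n$. A *vertex* is an integer $m$ with $0<m<n$ and $\nu_m<\nu_{m+1}$. At a vertex, $h(m)=v_m$.

**Theorem 1.1** ([MZ], [S2]). *For each vertex $m$, the operator $L$ has a unique monic right factor $R_m$ over $\mathbb C(\{x\})$ with slopes $\nu_1,\dots,\nu_m$.*

Let $M_m(x)\subset\mathbb C^n$ be the $m$-dimensional space of the vectors ${}^t(y(q^{n-1}x),\dots,y(x))$ that obey the recurrence $R_my=0$. These spaces are nested and satisfy $A(x)M_m(x)=M_m(qx)$. They form the *slope filtration*.

After a ramification and a meromorphic change of basis, $M_m$ is spanned by the first $m$ basis vectors. The matrix $A$ is then block upper triangular, with diagonal blocks $x^{\mu_i}G_i$, where the $\mu_i$ are the distinct slopes in increasing order and the $G_i$ are holomorphic and invertible at $0$ [S2].

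The constant term of $R_m$ has order $h(m)$. Hence the line $\Lambda^mM_m(x)$ has a generator $s_m(x)$, holomorphic near $0$, such that
$$s_m(0)\neq0,\qquad \Lambda^mA(x)\,s_m(x)=\kappa_m(x)\,s_m(qx),\qquad \operatorname{ord}_0\kappa_m=h(m).\tag{1.1}$$

The next fact is known (see [S4]). It explains why the filtration carries all the Stokes data, so we include its proof.

**Proposition 1.2.** *Let $A$ and $A'$ have the same slopes. Let $F$ be holomorphic and invertible on a punctured disc, with $AF=\sigma(F)A'$ and $FM'_m=M_m$ for every vertex $m$. Then $F$ is meromorphic at $0$.*

*Proof.* Put both systems in the triangular form above. Then $F$ is block upper triangular. By induction on $j-i$, the block $(i,j)$ of the equation gives
$$\|F_{ij}(x)\|\le C|x|^{\mu_j-\mu_i}\|F_{ij}(qx)\|+C|x|^{-C}.$$
Since $\mu_j\ge\mu_i$, it follows that $F_{ij}$ has at most polynomial growth at $0$. ∎

### 1.3. Sums and Stokes matrices

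We say that $A_0$ is in *Birkhoff–Guenther form* if:

* it is block upper triangular, with diagonal blocks $x^{\mu_i}C_i$ for $1\le i\le k$;
* $0\le\mu_1<\dots<\mu_k$ are integers, and the $C_i\in\mathrm{GL}_{n_i}(\mathbb C)$ are non-resonant;
* the entries of its $i$-th block row lie in $x^{\mu_i}\mathbb C\{x\}$.

Up to multiplication by a power of $x$, every system with integer slopes is equivalent to one of this form [BG], [RSZ]. The function
$$\theta(x)=\prod_{\nu\ge1}(1-q^{-\nu}x)\prod_{\nu\ge0}(1-q^{-\nu}/x)$$
satisfies $\theta(qx)=-x\theta(x)$. A *direction* is a family $c=(c_\gamma)_{\mu_1<\gamma\le\mu_k}$ of non-zero complex numbers. For $i<j$, put
$$\theta_{ij}(x)=\prod_{\mu_i<\gamma\le\mu_j}\theta(x/c_\gamma),\qquad \omega_{ij}=\prod_{\mu_i<\gamma\le\mu_j}(-c_\gamma).$$
The direction is *allowed* if $\omega_{ij}\,q^{\nu}\operatorname{Sp}(C_j)$ does not meet $\operatorname{Sp}(C_i)$, for all $i<j$ and $\nu\in\mathbb Z$.

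**Theorem 1.3** ([S3], [RSZ]). *For each allowed direction $c$, there is a unique block upper unipotent matrix $F_c$, meromorphic on a punctured disc, such that $A_0F_c=\sigma(F_c)\operatorname{diag}(x^{\mu_i}C_i)$ and every $\theta_{ij}\cdot(F_c)_{ij}$ is holomorphic on that punctured disc.*

The matrix $F_c$ depends only on the classes of the $c_\gamma$ in $E$. It is the *sum* in the direction $c$ of the formal solution of the same equation. The *Stokes matrices* are $S_{c,c'}=F_c^{-1}F_{c'}$.

## 2. Statement of the main results

### 2.1. Generic unfoldings

Let $L_t=\sigma^n+a_1(x,t)\sigma^{n-1}+\dots+a_n(x,t)$, with $a_i\in\mathbb C\{x,t\}$, and let $A(x,t)$ be its companion matrix. We make two assumptions.

**(G1)** $a_i(0,0)=0$ for all $i$, and $a_n(x,0)\not\equiv0$.

**(G2)** $\partial_ta_n(0,0)\ne0$.

Assumption (G1) says that the slopes of $L_0$ are positive. Any operator can be brought to this case by multiplying the unknown by a power of $\theta$. Assumption (G2) is the genericity condition.

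The symbols $h,\nu_i,M_m,s_m$ refer to $L_0$, and we put $v=v_n$. After rescaling $t$, there is $\alpha\ne0$ such that
$$a_n(x,t)=\alpha x^{v}\big(1+O(|x|)\big)-t\big(1+O(|x|+|t|)\big).\tag{2.1}$$

Since $a_i(0,t)=O(t)$, the eigenvalues $\lambda_j$ of $A(0,t)$ are such that the $\lambda_j/|t|^{1/n}$ are $O(|t|^{1/n})$-close to the $n$ distinct roots of $z^n=t/|t|$. So for small $t\neq0$ there are $n$ Frobenius solutions $u_j(x,t)$. We normalize them by $u_j(0,t)={}^t(\lambda_j^{n-1},\dots,\lambda_j,1)$.

Fix a small $\rho>0$, and let $\Omega=\{\rho/|q|\le|x|\le\rho\}$. For each $t$, choose a base point $x_*\in\Omega$ with
$$|\alpha x_*^v/t|\in|q|^{v(\mathbb Z+1/2)}.\tag{2.2}$$
This keeps its spiral away from the zeros of $a_n$. Number the Frobenius solutions *greedily*: once $u_1,\dots,u_{m-1}$ are chosen, $u_m$ maximizes $\|u_1\wedge\dots\wedge u_m\|$ at $x_*$.

We say that a convergence holds *off spirals* if every sequence $t\to0$ has a subsequence along which it is locally uniform on $\{0<|x|<\rho\}$ minus finitely many spirals.

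**Theorem 2.1.** *Assume (G1) and (G2), and let $\rho$ be small enough.*

1. *For every vertex $m$, the span of $u_1(x,t),\dots,u_m(x,t)$ converges to $M_m(x)$ off spirals.*
2. *If $m$ is the smallest vertex, then for every $j\in\{1,\dots,n\}$ the angle between $u_j(x,t)$ and $M_m(x)$ tends to $0$ off spirals.*

*In particular, if $L_0$ has at least two slopes, no rescaling of the $u_j$ by scalar functions converges on an open set to a basis of $\mathbb C^n$.*

**Remark 2.2.** In scalar terms, (1) says that the monic operator annihilating the first $m$ Frobenius solutions of $L_t$ converges to $R_m$.

### 2.2. Unfoldings that preserve the elementary divisors

Now $t$ may be a vector of parameters. Let $A(x,t)\in\mathrm M_n(\mathbb C\{x,t\})$ be such that $A_0=A(x,0)$ is in Birkhoff–Guenther form, with $k\ge2$ blocks. We assume:

**(E)** For every $l$, the $l\times l$ minors of $A$ generate a principal ideal of $\mathbb C\{x,t\}$.

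This is automatic if $A_0(0)$ has rank $n-1$. Lemma 5.1 will show that $A$ then has elementary divisors $p_1\mid p_2\mid\dots\mid p_k$. Each $p_i$ is a monic polynomial in $x$, with $p_i(x,0)=x^{\mu_i}$. Write
$$p_i(x,t)=\prod_{\gamma\le\mu_i}\big(x-\xi_\gamma(t)\big).$$
The $\xi_\gamma(t)$ are the singular points that merge with the origin. The system is Fuchsian at $0$ when none of them is zero. In that case we put
$$\xi(t)=\big(\xi_\gamma(t)\big)_{\mu_1<\gamma\le\mu_k},\qquad e_i(x,t)=\prod_{\nu\ge1}\frac{p_i(q^{-\nu}x,t)}{p_i(0,t)},\qquad \mathcal E_t=\operatorname{diag}(e_iI_{n_i}).$$

**Theorem 2.3.** *Assume (E). There is $\rho>0$ with the following property. Let $\Gamma$ be a compact set of allowed directions, and let $0<\rho_1<\rho/|q|$. There is a matrix $\Phi(x;t,c)$ such that:*

1. *$\theta_{1k}\Phi$ is holomorphic in $(x,t,c)$ for $\rho_1<|x|<\rho$, $t$ near $0$ and $c$ near $\Gamma$. Moreover $\Phi(x;0,c)=F_c(x)$.*
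2. *If $t$ is small, $p_k(0,t)\ne0$, and $\xi(t)$ is congruent modulo $q^{\mathbb Z}$ to $c\in\Gamma$, then $\Psi_t=\Phi(\,\cdot\,;t,c)\,\mathcal E_t$ extends to a Frobenius gauge of $A(\,\cdot\,,t)$.*

*Consequently, for such $t$ and uniformly on compact subsets of the annulus,*
$$\theta_{1k}\cdot\big(\Psi_t\,\mathcal E_t^{-1}-F_{c}\big)=O(|t|).$$

**Remark 2.4.** Every allowed direction occurs. Multiply the $i$-th block row of $A_0$ by $x^{-\mu_i}\prod_{\gamma\le\mu_i}(x-tc_\gamma)$, with $c_\gamma=1$ for $\gamma\le\mu_1$, and let $t\to0$ in $q^{\mathbb Z}$.

## 3. Lemmas on products of companion matrices

In §3 and §4 we assume (G1) and (G2). The letter $C$ denotes constants that do not depend on $x$ or $t$. The dependence on $t$ is often omitted from the notation.

For $0<|x|,|t|<1$, let $(\eta_0,\dots,\eta_n)$ be the smallest log-concave sequence such that $\eta_i\ge|x|^{h(i)}$ for all $i$ and $\eta_n\ge|t|$. Put $\tau_i=\eta_i/\eta_{i-1}$, so that $\tau_1\ge\dots\ge\tau_n$. The sequence $\eta_i$ equals $|x|^{h(i)}$ up to some index and is geometric from there on. Hence
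$$\eta_0=1,\quad \eta_n=\max(|x|^v,|t|),\quad \tau_i=\max(|x|^{\nu_i},\tau_n),\quad \eta_i\ge|t|^{i/n}.\tag{3.1}$$
By minimality, $\eta_i(x)\le\eta_i(qx)\le|q|^v\eta_i(x)$.

Let $W=\operatorname{diag}(\eta_1^{-1},\dots,\eta_n^{-1})$ and $D=\operatorname{diag}(\tau_1,\dots,\tau_n)$. A direct computation gives
$$B(x):=W(qx)^{-1}A(x,t)W(x)=D(x)\,g(x).$$
Here $g$ is the product of $\operatorname{diag}\big(\eta_i(qx)/\eta_i(x)\big)$ by the companion matrix with first row $(-a_i/\eta_i)_i$. The leading $m\times m$ minor of $g$ therefore has modulus at least $|a_m|/\eta_m$.

**Lemma 3.1.** *There is $C_0\ge1$ such that, for small $x$ and $t$ and all $m$:*

*(a) $\|\Lambda^mg\|\le C_0$.*

*(b) If $m$ is a vertex and $|x|^{\nu_m}\ge\tau_n$, the leading $m\times m$ minor of $g$ has modulus at least $1/C_0$.*

*(c) If $|\alpha x^v/t|\in|q|^{v(\mathbb Z+1/2)}$, then $\|\Lambda^mg^{-1}\|\le C_0$.*

*Proof.* (a) We have $|a_i|\le C(|x|^{v_i}+|t|)\le C\eta_i$.

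(b) Here $\eta_m=|x|^{v_m}\le|x|$, so $|t|\le\eta_m^{n/m}\le\eta_m|x|^{1/m}$. Thus $|a_m(x,t)|\ge|a_m(x,0)|-C|t|\ge\eta_m/C$ for small $x$.

(c) The moduli of $\alpha x^v$ and $t$ differ by a factor at least $|q|^{v/2}$. By (2.1), $|a_n|\ge\eta_n/C$. So $|\det g|$ is bounded below, and we conclude with (a). ∎

The two largest entries of the diagonal matrix $\Lambda^mD$ are $\eta_m$ and $\eta_m\tau_{m+1}/\tau_m$. Hence
$$\|\Lambda^mB\|\le C_0\,\eta_m,\qquad \|\Lambda^2(\Lambda^mB)\|\le C_0^2\,\eta_m^2\,\tau_{m+1}/\tau_m.\tag{3.2}$$

Put $K=8C_0^6$. We choose $\rho<1/|q|$ so small that, on $0<|x|\le|q|\rho$:

* Lemma 3.1 holds and $A(x,0)$ is invertible;
* $\|s_m\|$ and $|\kappa_m(x)/x^{h(m)}|$ are bounded above and below, for every vertex $m$;
* $|x|^{\nu_{m+1}-\nu_m}\le1/K$, for every vertex $m$.

A vertex $m$ is *open at $x$* if $|x|^{\nu_m}\ge K\tau_n(x)$.

**Lemma 3.2.** *Let $0<|x|\le\rho$.*

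*(a) If $m$ is open at $x$, then $\tau_m\ge K\tau_{m+1}$. Moreover $m$ is open at every $x'$ with $|x|\le|x'|\le\rho$.*

*(b) Let $m'$ be the largest vertex open at $x$, or $0$ if there is none. All smaller vertices are open at $x$, and $\tau_i\le K\tau_n$ for $i>m'$.*

*Proof.* (a) The inequality follows from (3.1) and the choice of $\rho$. As long as $|x|^v\le|t|$, the product $\prod_i\max(|x|^{\nu_i},\tau_n)$ equals $|t|$, so $\tau_n$ is a non-increasing function of $|x|$. When $|x|^v\ge|t|$, we have $\tau_n=|x|^{\nu_n}$ and every vertex is open.

(b) The first assertion holds because the $\nu_i$ are non-decreasing. Let $m''$ be the vertex that follows $m'$, or $n$ if there is none. Then $|x|^{\nu_{m''}}\le K\tau_n$, and $\nu_i\ge\nu_{m''}$ for $i>m'$. ∎

So a gap between the $\tau_i$, once open, stays open as $|x|$ grows. This prevents cancellation in long products.

**Lemma 3.3.** *Let $x_j=x_*/q^j$. For every vertex $m$ and every $N\ge1$,*
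$$\big\|\Lambda^m\big(B(x_1)\cdots B(x_N)\big)\big\|\ge C^{-N}\prod_{j=1}^N\eta_m(x_j).$$

*Proof.* By (2.2), Lemma 3.1(c) applies at every $x_j$. Let $P_m^j$ be the span of the first $m$ rows of $B(x_1)\cdots B(x_j)$, where the product is $I$ for $j=0$. These spaces increase with $m$, and $P_m^j=P_m^{j-1}B(x_j)$. Let $\pi_m^j$ be a unit vector of the line $\Lambda^mP_m^j$. Its *leading coordinate* is the one of index $\{1,\dots,m\}$. Put $\delta=1/(4C_0^2)$.

We claim that if $m$ is open at $x_j$, the leading coordinates of $\pi_m^{j-1}$ and $\pi_m^j$ have modulus at least $\delta$. By Lemma 3.2(a) and induction, the leading coordinate of $\pi_m^{j-1}$ has modulus $a\ge\delta$. The vector $\eta_m^{-1}\pi_m^{j-1}\Lambda^mD(x_j)$ has the same leading coordinate, and its other coordinates have total norm at most $1/K$. Multiply it by $\Lambda^mg(x_j)$. By Lemma 3.1, the new leading coordinate has modulus at least $a/C_0-C_0/K\ge a/(2C_0)$. The new norm is at most $C_0(a+1/K)\le2C_0a$. The claim follows.

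The norm of the exterior product of the first $m$ rows is the product of the numbers $\|\pi_m^{j-1}\Lambda^mB(x_j)\|$. By Lemma 3.1(c), it suffices to prove
$$\|\pi_m^{j-1}\Lambda^mD(x_j)\|\ge\eta_m(x_j)/C.$$
If $m$ is open at $x_j$, this follows from the claim.

Otherwise let $m'<m$ be as in Lemma 3.2(b). By the claim, $P_{m'}^{j-1}$ projects isomorphically onto the first $m'$ coordinates. So $P_m^{j-1}=P_{m'}^{j-1}\oplus P''$, where $P''$ consists of the vectors of $P_m^{j-1}$ whose first $m'$ coordinates vanish. Let $\pi''$ be a unit vector of $\Lambda^{m-m'}P''$. Then $\pi_m^{j-1}$ is $\pi_{m'}^{j-1}\wedge\pi''$ times a scalar of modulus at least $1$.

Some coordinate of $\pi''$ has modulus at least $2^{-n/2}$. Hence $\pi_m^{j-1}$ has a coordinate of modulus at least $\delta2^{-n/2}$ whose index $I$ contains $\{1,\dots,m'\}$. By Lemma 3.2(b), $\prod_{i\in I}\tau_i\ge K^{-n}\eta_m$, which gives the required bound. ∎

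## 4. Proof of Theorem 2.1

Put $\ell=\log(1/|t|)$. A quantity is *negligible* if it is $O(e^{-a\ell^2})$ for some $a>0$. A negligible quantity multiplied by $e^{O(\ell)}$ is still negligible.

**Step 1: The Frobenius solutions near the origin.**

Let $U=(u_1,\dots,u_n)$ and $J=\operatorname{diag}(\lambda_j)$. Since $\nu_1\ge1/n$, all the $\tau_i$ equal $|t|^{1/n}$ when $|x|\le|t|$. There $W$ is a constant matrix $W_0$, and $W_0^{-1}U(0)=|t|Z_0$. The matrix $Z_0$ is the Vandermonde matrix of the $\lambda_j/|t|^{1/n}$, so $Z_0$ and $Z_0^{-1}$ are bounded. It follows that
$$U(0)^{-1}A(x,t)U(0)=J\big(I+R(x)\big),\qquad R(x)=O(|x|/|t|).$$
For small $t$, conjugation by $J^\nu$ has norm at most $|q|^{\nu/2}$. Hence, for $|x|\le|t|^2$, the product
$$\prod_{\nu\ge1}\big(I+J^\nu R(q^{-\nu}x)J^{-\nu}\big),$$
ordered from left to right, converges and equals $I+O(|t|)$. Multiplied on the left by $U(0)$, it solves $AU=\sigma(U)J$. By uniqueness,
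$$W_0^{-1}U(x)=|t|\,Z_0\big(I+O(|t|)\big)\qquad(|x|\le|t|^2).\tag{4.1}$$

**Step 2: Their size on $\Omega$.**

Let $N$ be the least integer with $\rho|q|^{-N}\le|t|^2$. Then $N=O(\ell)$, and $|\lambda_j|^N=|t|^{N/n}(1+o(1))$. For $x\in\Omega$, the functional equation and (4.1) give
$$W(x)^{-1}U(x)=|t|^{1-N/n}\,B(x/q)\cdots B(x/q^N)\,Z(x),\tag{4.2}$$
where $Z$ and $Z^{-1}$ are bounded. On $\Omega$, the matrix $W=\operatorname{diag}(|x|^{-h(i)})$ does not depend on $t$, for $t$ small. Put
$$\Pi_m=\prod_{j=1}^N\frac{\eta_m(x_*/q^j)}{|t|^{m/n}}.$$
Replacing $x_*$ by another point of $\Omega$ changes $\Pi_m$ by a factor $e^{O(\ell)}$. By (3.2) and (4.2), any $m$ Frobenius solutions satisfy
$$\max_\Omega\|u_{i_1}\wedge\dots\wedge u_{i_m}\|\le e^{O(\ell)}\,\Pi_m.\tag{4.3}$$

The greedy numbering is the column pivoting of numerical linear algebra, and we use its usual estimate. Project $U(x_*)$ orthogonally to its first $i-1$ columns. The result has norm at least the $i$-th singular value of $U(x_*)$, and its longest column is the $i$-th. Multiplying over $i\le m$, we see that $w=u_1\wedge\dots\wedge u_m$ satisfies $\|w(x_*)\|\ge n^{-m/2}\|\Lambda^mU(x_*)\|$. With Lemma 3.3 and (4.2), we obtain for every vertex $m$
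$$\|w(x_*)\|\ge e^{-O(\ell)}\,\Pi_m.\tag{4.4}$$

**Step 3: Normal families.**

Let $f$ be an exterior product of $m$ distinct Frobenius solutions, and let $\lambda$ be the product of their exponents. Choose an integer $b=O(\ell)$ with $1\le|q^b/\lambda|<|q|$. Put
$$\widehat f=x^bf\big/\max_\Omega\|x^bf\|.$$
On $\Omega$, the vector $\widehat f$ is $f/\max_\Omega\|f\|$ times a scalar of modulus $e^{O(\ell)}$. Moreover
$$\widehat f(qx)=q^b\lambda^{-1}\,\Lambda^mA(x,t)\,\widehat f(x).$$
On a compact subset of $\{0<|x|\le\rho\}$, the matrices $A(x,t)$ and their inverses are bounded for small $t$. So the $\widehat f$ form a normal family on $\{0<|x|<|q|\rho\}$ as $t\to0$.

Every limit $\widehat f_0$ has maximum norm $1$ on $\Omega$. It satisfies an equation $\sigma\widehat f_0=\chi\,\Lambda^mA(x,0)\widehat f_0$ with $\chi\in\mathbb C^*$. Its zeros therefore lie on finitely many spirals. Away from them, the line spanned by $f$ converges along the subsequence to the line spanned by $\widehat f_0$.

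**Step 4: Convergence of the flag.**

Let $m$ be a vertex and $w=u_1\wedge\dots\wedge u_m$. By Step 3, it suffices to show that $\widehat w\wedge s_m\to0$ uniformly on $\Omega$. This exterior product is taken in $\Lambda^2(\Lambda^m\mathbb C^n)$.

Let $N'=\lfloor\varepsilon\ell\rfloor$, where $\varepsilon>0$ is a small constant. Fix $x\in\Omega$ and put $x_j=x/q^j$. For $\varepsilon$ small, $|x_j|^v\ge|t|^{1/2}$ when $j\le N'$. At these points $\eta_i=|x_j|^{h(i)}$ does not depend on $t$, and we use the same weights to define $B$ and $g$ for $t=0$. Then $g(x_j,t)-g(x_j,0)=O(|t|^{1/2})$. Put
$$T_t=\Lambda^m\big(B(x_1,t)\cdots B(x_{N'},t)\big),\qquad \Pi'=\prod_{j\le N'}\eta_m(x_j).$$
By (3.2), with $C$ independent of $\varepsilon$,
$$\|T_t-T_0\|\le C^{N'}|t|^{1/2}\,\Pi',\qquad \|\Lambda^2T_t\|\le C^{N'}\,\Pi'^2\prod_{j\le N'}|x_j|^{\nu_{m+1}-\nu_m}.\tag{4.5}$$
The last product is negligible, because $|x_j|\le|q|^{-j}$.

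Write $\widetilde s=\Lambda^mW(x)^{-1}s_m(x)$ and $\widetilde w=\Lambda^mW(x)^{-1}w(x)$. By (1.1), we have $\widetilde s=T_0z$, where
$$z=\frac{\Lambda^mW(x_{N'})^{-1}s_m(x_{N'})}{\prod_{j\le N'}\kappa_m(x_j)},\qquad \|z\|\le C^{N'}/\Pi'.$$
So $\|T_tz-\widetilde s\|\le C^{2N'}|t|^{1/2}$. We fix $\varepsilon$ so small that this tends to $0$.

By (4.2) and (3.2), $\widetilde w=T_tz'$ with $\|z'\|\le e^{O(\ell)}\Pi_m/\Pi'$. Therefore
$$\|\widetilde w\wedge T_tz\|\le\|\Lambda^2T_t\|\,\|z'\|\,\|z\|.$$
By (4.5) and (4.4), the right side is a negligible multiple of $\max_\Omega\|w\|$. Since $T_tz\to\widetilde s$ and $\widehat w$ is bounded on $\Omega$, we get $\widehat w\wedge s_m\to0$. This proves (1).

**Step 5: Collapse of the basis.**

Let $m$ be the smallest vertex and $\mu=\nu_1$, so that $\tau_1=\dots=\tau_m$. Let $u$ be any Frobenius solution, with exponent $\lambda$. Put $z=W^{-1}u$, so that $z(qx)=\lambda^{-1}B(x)z(x)$.

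Split vectors as $z=(z',z'')\in\mathbb C^m\times\mathbb C^{n-m}$, and let
$$\mathcal C=\{z:\ \|z''\|\le\|z'\|/(2C_0^3)\}.$$
Suppose that $m$ is open at $x$. By Lemma 3.1, the inverse of the leading $m\times m$ block of $g$ has norm at most $C_0^2$. So for $z\in\mathcal C$,
$$\|(Bz)'\|\ge\frac{\tau_1}{2C_0^2}\|z'\|,\qquad\|(Bz)''\|\le2C_0\tau_{m+1}\|z'\|.\tag{4.6}$$
Since $K=8C_0^6$, this gives $B(x)\mathcal C\subset\mathcal C$.

We also have
$$\|Bz\|\le C\tau_{m+1}\|z\|\qquad\text{if } Bz\notin\mathcal C,\text{ or if } m\text{ is not open at }x.\tag{4.7}$$
In the first case $\|Bz\|\le C\|(Bz)''\|$. In the second case $\tau_1\le K\tau_n$, by Lemma 3.2(b).

Let $r_0=|t|^{1/(n\mu)}$ and $r_1=|t|^{1/(m\mu+(n-m)\nu_{m+1})}$. Then $r_1/r_0$ is a negative power of $|t|$. By (3.1),
$$\tau_{m+1}(x)=|t|^{1/n}\min(1,r_0/|x|)^{m\mu/(n-m)}\qquad(|x|\le r_1),\tag{4.8}$$
and $m$ is open on $|x|=r_1$ for small $t$.

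The last entry of $u$ equals $1$ at the origin. By the maximum principle, there is a point $y$ with $|y|=r_1$ and $\|u(y)\|\ge1$. Thus $\|z(y)\|\ge|t|$.

Suppose that $z(y)\notin\mathcal C$. By Lemma 3.2(a) and the invariance of $\mathcal C$, inequality (4.7) applies at every point $y/q^j$ with $j\ge1$. Iterate it from the disc $|x|\le|t|^2$, where $z$ is bounded by (4.1). Then (4.8) shows that $\|z(y)\|$ is negligible, a contradiction. Hence $z(y)\in\mathcal C$.

Choose $N_1$ with $y'=q^{N_1}y\in\Omega$. Iterating (4.6), we find
$$\max_\Omega\|u\|\ge e^{-O(\ell)}\prod_{j=1}^{N_1}\frac{\tau_1(y'/q^j)}{|t|^{1/n}}.$$
On the other hand, (4.3), (4.4) and (4.8) give
$$\frac{\max_\Omega\|w\wedge u\|}{\max_\Omega\|w\|}\le e^{O(\ell)}\,\frac{\Pi_{m+1}}{\Pi_m}\le e^{O(\ell)}\prod_{j=1}^{N_1}\frac{\tau_{m+1}(y'/q^j)}{|t|^{1/n}},$$
where now $w\wedge u\in\Lambda^{m+1}\mathbb C^n$.

The ratios $\tau_{m+1}/\tau_1$ are at most $1$, and the product of the first $N'$ of them is negligible, as in (4.5). So $\widehat w\wedge\widehat u\to0$ on $\Omega$. By Step 4, every limit of $\widehat w$ spans $\Lambda^mM_m$ away from its zeros. Hence every limit of $\widehat u$ takes its values in $M_m$. This proves (2). The last assertion of the theorem follows, since $m<n$. ∎

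## 5. Proof of Theorem 2.3

Let $\mathcal O=\mathbb C\{x,t\}$. The first lemma is an analytic counterpart, with parameters, of the Hodge–Newton decomposition of Katz [Ka].

**Lemma 5.1.** *Assume (E). There are:*

* *monic polynomials $p_1\mid\dots\mid p_k$ in $\mathbb C\{t\}[x]$, with $p_i(x,0)=x^{\mu_i}$;*
* *a matrix $H\in\mathrm{GL}_n(\mathcal O)$, with $H(x,0)=I$;*
* *a block upper triangular matrix $Q\in\mathrm{GL}_n(\mathcal O)$, whose diagonal blocks $C_i(t)$ do not depend on $x$ and satisfy $C_i(0)=C_i$;*

*such that $AH=\sigma(H)\operatorname{diag}(p_iI_{n_i})\,Q$.*

*Proof.* The entries of $A$ generate a principal ideal, whose restriction to $t=0$ is $(x^{\mu_1})$. By Weierstrass preparation, it is generated by a monic polynomial $p_1$ with $p_1(x,0)=x^{\mu_1}$. Write $A=p_1A'$, and cut $A'$ into four blocks, the first being of size $n_1$.

The block $A'_{11}$ is invertible. The blocks $A'_{21}$ and $A'_{22}$ vanish at the origin, and $A'_{21}(x,0)=0$. Consider the map
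$$X\longmapsto\sigma^{-1}\big[(A'_{21}+A'_{22}X)(A'_{11}+A'_{12}X)^{-1}\big].$$
The operator $\sigma^{-1}$ does not increase the supremum norm on a polydisc. So, on a small enough polydisc, this map is a contraction of a small ball of bounded holomorphic matrices. Its fixed point $X$ vanishes for $t=0$. With $H_1=\begin{pmatrix}I&0\\X&I\end{pmatrix}$, we have
$$A'H_1=\sigma(H_1)\begin{pmatrix}A'_{11}+A'_{12}X&A'_{12}\\0&A''\end{pmatrix},\qquad A''=A'_{22}-\sigma(X)A'_{12}.$$

The upper left block is invertible. Hence the $l\times l$ minors of $A''$ generate the same ideal as the minors of size $n_1+l$ of $A'$, and this ideal is principal. Also $A''(x,0)$ is in Birkhoff–Guenther form, with exponents $\mu_i-\mu_1$ for $i\ge2$.

By induction on $k$, we obtain the statement with diagonal blocks $G_i(x,t)$ in $Q$ such that $G_i(x,0)=C_i$. Since $C_i$ is non-resonant, §1.1 gives a Frobenius gauge for $G_i$, holomorphic in $(x,t)$ and equal to $I$ for $t=0$. It replaces $G_i$ by $C_i(t)=G_i(0,t)$. ∎

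Choose $\rho$ so that $H$, $H^{-1}$ and $Q$ are holomorphic for $|x|\le\rho$ and small $t$. Take $t$ so small that all the $|\xi_\gamma(t)|$ are less than $\rho_1/2$. Put $r_{ij}=p_j/p_i$ for $i<j$.

We look for $\Phi=HF$, with $F$ block upper unipotent and $A\Phi=\sigma(\Phi)\operatorname{diag}(p_iC_i(t))$. This amounts to
$$r_{ij}\,\sigma(F_{ij})\,C_j(t)-C_i(t)\,F_{ij}=\sum_{i<l\le j}Q_{il}F_{lj}\qquad(i<j).\tag{5.1}$$

**Step 1: Summation with parameters.**

We adapt Sauloy's construction [S3] of the sums. Put
$$b_{ij}(x,t)=\prod_{\nu\ge0}\frac{r_{ij}(q^\nu x,t)}{(q^\nu x)^{\mu_j-\mu_i}},\qquad\psi_{ij}=\frac{\theta_{ij}}{b_{ij}}.$$
The function $b_{ij}$ is holomorphic and has no zero for $|x|>\rho_1$. It equals $1$ for $t=0$. We have
$$\sigma\psi_{ij}=\frac{r_{ij}}{\omega_{ij}}\,\psi_{ij},\qquad\psi_{ij}=\psi_{il}\,\psi_{lj}.$$
Set $G_{ij}=\psi_{ij}F_{ij}$ and $G_{jj}=I$. Then (5.1) becomes
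$$\omega_{ij}\,\sigma(G_{ij})\,C_j(t)-C_i(t)\,G_{ij}=\sum_{i<l\le j}Q_{il}\,\psi_{il}\,G_{lj}.\tag{5.2}$$

We solve (5.2) by induction on $j-i$, in Laurent series on $\rho_1<|x|<\rho$. On the coefficient of $x^\nu$, the left side acts by
$$\mathcal T_\nu:X\longmapsto\omega_{ij}q^\nu XC_j(t)-C_i(t)X.$$
For $t$ near $0$ and $c$ near $\Gamma$, all the $\mathcal T_\nu$ are invertible, and $\mathcal T_\nu^{-1}$ and $q^\nu\mathcal T_\nu^{-1}$ are uniformly bounded. This is clear for large $|\nu|$. For the finitely many other values, it holds because $\Gamma$ is compact and its directions are allowed.

So (5.2) has a unique holomorphic solution on the annulus, and this solution is holomorphic in $(t,c)$. For $t=0$, the matrix $F_c$ of Theorem 1.3 provides a solution, so $F=F_c$. This proves (1).

Multiplying some $c_\gamma$ by $q$ multiplies each $\psi_{ij}$ by a monomial. By uniqueness, it does not change $F$.

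**Step 2: Identification with the Frobenius gauge.**

Let $t$ be as in (2). By the last remark, we may take $c=\xi(t)$. The product formula for $\theta$ then gives $\psi_{ij}=e_j/e_i$. This is an entire function of $x$, equal to $1$ at the origin.

By induction on $j-i$, the right side of (5.2) contains no negative power of $x$, and so neither does $G_{ij}$. Thus $F_{ij}\,e_j=e_i\,G_{ij}$ is holomorphic on $|x|<\rho$. It follows that $\Psi_t=HF\mathcal E_t$ is holomorphic on this disc and invertible at $0$. Since $\sigma e_i=\big(p_i(x,t)/p_i(0,t)\big)e_i$, we get
$$A\Psi_t=\sigma(\Psi_t)\operatorname{diag}\big(p_i(0,t)\,C_i(t)\big).$$
This proves (2). The final estimate follows from (1) and the compactness of $\Gamma$. ∎

The constant matrix in the last equation is non-resonant, and its blocks have disjoint spectra. So $\Psi_t$ is the only Frobenius gauge with this constant matrix, up to a constant block diagonal factor.

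## 6. Application: confluence of connection matrices

For small $t$, the matrix $A(x,t)$ is invertible near $\Omega$. Gluing $(x,Y)$ to $(qx,A(x,t)Y)$ defines a holomorphic family of vector bundles $V_t$ on $E$. For $t\ne0$, the Frobenius solutions span line subbundles of $V_t$. These are the local monodromy data of the Fuchsian equation.

Suppose that $A$ is rational in $x$ and has at infinity a Frobenius gauge $\Psi_\infty$ that depends holomorphically on $t$. Then the same data are recorded by Birkhoff's connection matrix, in the form used in [ORS]. It is $P_t=\Psi_\infty^{-1}U$ in the setting of §2.1, and $P_t=\Psi_\infty^{-1}\Psi_t$ in that of §2.2.

**Corollary 6.1.** *Assume (G1) and (G2). The bundle $V_t$ with its greedy Frobenius flag converges, off spirals, to $V_0$ with its slope filtration. The isomorphism class of this limit determines $L_0$ up to equivalence. When $P_t$ is defined, the span of its first $m$ columns converges off spirals to $\Psi_\infty(\,\cdot\,,0)^{-1}M_m$, for every vertex $m$.*

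*Proof.* The convergence statements are Theorem 2.1(1). By (1.1) and the argument principle, the subbundle $M_m$ has degree $h(m)$, and $V_0$ has degree $h(n)$. So the filtered bundle determines the slopes.

An isomorphism between two such filtered bundles lifts to a holomorphic invertible gauge transformation on a punctured disc, which preserves the filtrations. By Proposition 1.2, it is meromorphic at $0$. ∎

**Corollary 6.2.** *Assume (E). Let $t$ and $t'$ tend to $0$ in such a way that $\xi(t)$ and $\xi(t')$ converge, modulo $q^{\mathbb Z}$, to allowed directions $c$ and $c'$. Then*
$$\mathcal E_t\,\Psi_t^{-1}\,\Psi_{t'}\,\mathcal E_{t'}^{-1}\longrightarrow S_{c,c'},$$
*locally uniformly on $0<|x|<\rho$ outside finitely many spirals. When $P_t$ is defined, the same holds with $P$ in place of $\Psi$.*

*Proof.* Apply Theorem 2.3 to $t$ and to $t'$. For the last assertion, note that $\Psi_\infty(x,t)\Psi_\infty(x,t')^{-1}$ tends to $I$ outside finitely many spirals. ∎

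**Example 6.3.** Hypothesis (E) cannot be dropped. Consider
$$A(x,t)=\begin{pmatrix}x-t&x\\0&(x-t)^2\end{pmatrix}.$$
The matrix $A(x,0)$ is in Birkhoff–Guenther form, but the entries of $A$ generate the ideal $(x,t)$. Let $t=cq^{-N}$, with $c\notin-q^{\mathbb Z}$, and put $p_i=(x-t)^i$. A Frobenius gauge is $\begin{pmatrix}1&f\\0&1\end{pmatrix}\mathcal E_t$, where $f$ is the solution holomorphic at $0$ of
$$f(qx)=\frac{f(x)}{x-t}+\frac{x}{(x-t)^2}.$$
The poles of $f$ are the points $q^jt$ with $j\ge1$, and they are double. Their leading coefficients satisfy
$$\beta_1=q^2t,\qquad\beta_{j+1}=\frac{q^2\beta_j}{(q^j-1)\,t}.$$
Hence $|\beta_N|=|q|^{N^2/2+O(N)}$. By Cauchy's formula, the maximum of $|f|$ on a fixed small circle around $c$ grows at least at this rate, so $f$ does not converge.

If the upper right entry $x$ is replaced by $x-t$, then (E) holds. The function $f$ becomes the function $f_t$ of the introduction, and it converges.
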